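# The topological Cartier–Raynaud ring from two coverings of a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bals's presentation of the homotopy ring of the topological Cartier–Raynaud ring $\mathcal R_A$, for every $\mathbb E_1$-algebra $A$ in $p$-typical topological Cartier modules. The computation reduces to one elementary fact: of two coverings $z\mapsto\lambda z^{p^n}$ of the circle, one factors uniquely through the other. Replacing this fact by Bézout's identity gives the corresponding theorem for integral topological Cartier modules.

## 1. The theorem

Let $\mathrm{TCart}_p$ be the ∞-category of $p$-typical topological Cartier modules of Antieau and Nikolaus [AN], with the tensor product $\boxtimes$ recalled in §2. Let $U\colon\mathrm{TCart}_p\to\mathrm{Sp}$ be the forgetful functor, and let $P$ be the object corepresenting it. We write $\pi_*M$ for $\pi_*UM$. For an $\mathbb E_1$-algebra $A$ in $\mathrm{TCart}_p$, the *topological Cartier–Raynaud ring* is
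$$\mathcal R_A=\mathrm{end}_{\mathrm{LMod}_A(\mathrm{TCart}_p)}(A\boxtimes P)^{\mathrm{op}}.$$
The module $A\boxtimes P$ is a compact generator, so $\mathrm{LMod}_A(\mathrm{TCart}_p)\simeq\mathrm{LMod}_{\mathcal R_A}(\mathrm{Sp})$ by the Schwede–Shipley theorem [HA, 7.1.2.1].

Write $V_A,F_A,d_A$ for the Verschiebung, Frobenius and circle operator on $\pi_*A$. Write $\eta\in\pi_1A$ for the image of the Hopf class, so $2\eta=0$.

**Theorem 1** (Bals [Bals, Theorem 4.13]). *For every $A\in\mathrm{Alg}(\mathrm{TCart}_p)$, the graded ring $\pi_*\mathcal R_A$ is obtained from $\pi_*A$ by adjoining noncentral generators $v,f$ of degree $0$ and $d$ of degree $1$, subject to*
$$fv=p,\quad df=pfd,\quad vd=pdv,\quad fdv=d+(p-1)\eta,\quad d^2=\eta d, \tag{R1}$$
*and, for homogeneous $x\in\pi_*A$,*
$$fx=F_A(x)f,\quad vxf=V_A(x),\quad xv=vF_A(x),\quad dx=d_A(x)+(-1)^{|x|}xd. \tag{R2}$$
*Every element is uniquely a finite sum*
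$$\sum_{i\ge0}(v^ix_i+dv^ix_i')+\sum_{j\ge1}(y_jf^j+y_j'f^jd),\qquad x_i,x_i',y_j,y_j'\in\pi_*A. \tag{N}$$

No commutativity, connectivity or completeness is assumed.

The theorem in [Bals] prints the third relation of (R2) as $xv=F_A(x)v$. This is a misprint, and [Bals, Lemma 4.12] has the form above. Indeed, by (N) the element $xv-F_A(x)v=v(F_Ax-F_A^2x)$ is nonzero whenever $F_Ax\ne F_A^2x$, as happens for the Witt vectors of $\mathbb F_{p^2}$.

**Previous work.** The algebraic Cartier–Raynaud ring and its normal form are due to Illusie and Raynaud [IR]. Antieau and Nikolaus established (R1) and suggested a spectral version of the ring. McCandless [McC] described topological Cartier modules as spectral Mackey functors.

The only proof of Theorem 1 that I know is the one in [Bals]. It has five stages:

1. Show that the free functor $(-)[V]$ from spectra with Frobenius lift is symmetric monoidal.
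2. Expand the generator as a double sum of homotopy orbit spectra, and regroup it using the projection formula.
3. Compute the homotopy of a twisted group ring of the circle.
4. For $A=A_0[V]$, follow $V$ and $F$ through these summands and their norm maps.
5. Descend to general $A$ along $A[V]\to A$.

**What is new.** The proof below uses none of these stages. We write down one map, natural in an arbitrary Cartier module $M$, with target $U(M\boxtimes P)$. It suffices to test this map on $M=P$, where it is induced by a homeomorphism (Proposition 3). Taking $M=A$ then gives the normal form (N) directly. The relations (R2) come from composing spans. In §6, which is not needed for Theorem 1, the same argument gives an integral version that I believe is new.

The model for Proposition 3 is the classical formula $(M\boxtimes P_X)(Y)\cong M(X\times Y)$ for Mackey functors of a finite group, where $P_X$ is represented by $X$. Compare the formula for internal homs in [BGS, §4].

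## 2. Definitions and standard facts

We use the same foundations as [Bals]: the Mackey functor model, its tensor product, and the relations (R1).

### Cartier modules

Let $T$ be the unit circle, and put $r_\lambda(z)=\lambda z$ and $\phi(z)=z^p$. Let
$$\mathbf W=\{r_\lambda\phi^n:\lambda\in S^1,\ n\ge0\},$$
a topological monoid under composition. Its group of units is $S^1$. Let $\mathcal F$ be the ∞-category of finite disjoint unions of copies of $T$, with maps given on each component by elements of $\mathbf W$.

The category $\mathcal F$ has pullbacks [McC, Lemma 3.2.1]. Its ∞-category of spans is semiadditive, with disjoint union as direct sum [Bar]. We work throughout in the model
$$\mathrm{TCart}_p\simeq\mathrm{Fun}^{\times}(\mathrm{Span}\,\mathcal F,\mathrm{Sp}),\qquad UM=M(T),$$
where $\mathrm{Fun}^\times$ denotes functors preserving finite products ([AN, Proposition 5.5], [McC, §3.2]).

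Colimits of such functors are computed pointwise, and every object of $\mathcal F$ is a sum of copies of $T$. So $U$ preserves colimits and is conservative. Consequently $P$ generates $\mathrm{TCart}_p$ under colimits and shifts. Let $L$ be the localization of $\mathrm{Fun}(\mathrm{Span}\,\mathcal F,\mathrm{Sp})$ onto $\mathrm{TCart}_p$. By Yoneda,
$$P=L\,\Sigma^\infty_+\mathrm{Map}_{\mathrm{Span}\,\mathcal F}(T,-).$$
Let $\iota\in\pi_0P$ be the class of the identity.

For $a,c\in\mathbf W$, write $[a;c]$ for the span $T\xleftarrow{a}T\xrightarrow{c}T$. It acts on $UM$ by $c_*a^*$. We have $F=\phi^*$ and $V=\phi_*$, and the circle acts by $\lambda\mapsto r_\lambda^*$.

### The operator $d$

For a connected space $X$ there is a natural isomorphism $\pi_1\Sigma^\infty_+X\cong H_1(X)\oplus\pi_1\mathbb S$. Let $\delta\in\pi_1\Sigma_+^\infty S^1$ correspond to $([S^1],0)$. The classes $1,\delta$ identify $\Sigma^\infty_+S^1$ with $\mathbb S\oplus\Sigma\mathbb S$. By naturality, a map of degree $n$ multiplies $\delta$ by $n$, and the diagonal sends $\delta$ to $\delta\otimes1+1\otimes\delta$.

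The operator $d$ is the action of $\delta$ through $\lambda\mapsto r_\lambda^*$. Through the inverse action $\lambda\mapsto(r_\lambda)_*$, the class $\delta$ acts by $-d$.

By [AN, §3.5, Lemma 3.33], the operators $V,F,d$ satisfy (R1) on the homotopy groups of every topological Cartier module.

### The tensor product

A *multispan* from $(X_1,\dots,X_n)$ to $Y$ is an object $Z\in\mathcal F$, its *apex*, with maps to each $X_i$ and to $Y$. Multispans form spaces $\mathrm{Mul}(X_1,\dots,X_n;Y)$ and compose by pullback. Barwick, Glasman and Shah show that the Day convolution
$$(M*N)(Y)=\int^{X,X'\in\mathrm{Span}\,\mathcal F}\Sigma^\infty_+\mathrm{Mul}(X,X';Y)\otimes M(X)\otimes N(X') \tag{1}$$
is a symmetric monoidal structure compatible with $L$ [BGS, §§1–2 and 3.7–3.8]. By definition, $M\boxtimes N=L(M*N)$. Thus $L$ is symmetric monoidal, and $\boxtimes$ preserves colimits in each variable.

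This is the construction invoked in [Bals, Construction 3.4]. It is stated there that $\mathcal F$ has products. In fact it has only fibre products, but [BGS] requires no more.

By (1), multispans from $(T,T)$ to $T$ act by maps $UM\otimes UN\to U(M\boxtimes N)$. This action is natural in $M$ and $N$, and it respects composition with spans at the inputs and at the output.

Write $[a,b;c]$ for the multispan with apex $T$, input legs $a,b$ and output leg $c$. Write $m\cdot n$ for the action of $[1,1;1]$. Then
$$[a,b;c]\quad\text{acts by}\quad(m,n)\longmapsto c_*(a^*m\cdot b^*n).$$
Formulas in elements, such as this one, abbreviate composites of maps of spectra.

The diagonal pairing $m\cdot n$ is the lax monoidal structure of $U$. In particular, for a left $A$-module $M$, the product $xm$ of $x\in\pi_*A$ and $m\in\pi_*M$ is the image of $x\cdot m$ under $A\boxtimes M\to M$.

## 3. The relations hold

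Compose $[1,1;1]$ with $c^*$ at the output, or with $c_*$ at either input. Every pullback involved is along an identity, and the results are $[c,c;1]$, $[1,c;c]$ and $[c,1;c]$. Hence, as families parametrized by $c\in\mathbf W$,
$$c^*(m\cdot n)=c^*m\cdot c^*n,\qquad (c_*m)\cdot n=c_*(m\cdot c^*n),\qquad m\cdot c_*n=c_*(c^*m\cdot n).$$
Let $M$ be a left $A$-module. Taking $c=\phi$ gives
$$F(xm)=F_A(x)\,Fm,\qquad V_A(x)\,m=V(x\,Fm),\qquad x\,Vm=V(F_A(x)\,m).$$
Taking $c=r_\lambda$ in the first identity and evaluating on $\delta$ gives
$$d(xm)=d_A(x)\,m+(-1)^{|x|}x\,dm.$$
These are the relations (R2), as operators on $\pi_*M$.

The free module $A\boxtimes P$ corepresents $U$ on left $A$-modules, with universal class $e=1\cdot\iota$. By the stable Yoneda lemma, $\mathcal R_A$ is the endomorphism ring spectrum of this functor, and
$$\pi_*\mathcal R_A\longrightarrow\pi_*(A\boxtimes P),\qquad r\longmapsto re, \tag{2}$$
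is bijective. So $V$, $F$, $d$ and multiplication by $x\in\pi_*A$ define elements of $\pi_*\mathcal R_A$, and identities between them can be checked on homotopy groups.

Let $C$ be the graded ring presented in Theorem 1. We have constructed a ring homomorphism
$$\rho\colon C\longrightarrow\pi_*\mathcal R_A.$$

## 4. Tensoring with the free Cartier module

Let $E_n\subset\mathrm{Mul}(T,\dots,T;T)$ be the space of multispans with $n$ inputs and connected apex. Since $\mathrm{Aut}(T)=S^1$,
$$E_n=(\mathbf W^{n+1})_{hS^1},$$
where $S^1$ acts by precomposition on all legs. The following is a standard argument of Barratt–Priddy–Quillen type (compare [Bar], [BGS]).

**Lemma 2.** *Evaluation on $\iota$ and on $(\iota,\iota)$ gives equivalences*
$$\Sigma^\infty_+E_1\simeq UP,\qquad\Sigma^\infty_+E_2\simeq U(P\boxtimes P).$$

*Proof.* Let $H=\mathrm{Mul}(T,\dots,T;-)$, with $n=1$ or $2$ inputs. Evaluation identifies $L\Sigma^\infty_+H$ with $P^{\boxtimes n}$. For $n=1$ this is the formula for $P$. For $n=2$ it follows from the co-Yoneda lemma applied to (1), because $L$ is monoidal.

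The functor $H$ preserves finite products, since a map $Z\to Y\sqcup Y'$ splits $Z$ into two parts. On a semiadditive ∞-category, product-preserving functors to spaces are the same as product-preserving functors to $\mathbb E_\infty$-monoids [GGN, §2]. The resulting addition on $H$ is disjoint union of apexes.

Let $H^{\mathrm{gp}}$ be the pointwise group completion, viewed as a functor to spectra. It still preserves finite products. For every $N\in\mathrm{TCart}_p$,
$$\mathrm{Map}(L\Sigma^\infty_+H,N)\simeq\mathrm{Map}(H,\Omega^\infty N)\simeq\mathrm{Map}(H^{\mathrm{gp}},N).$$
Thus $U(P^{\boxtimes n})\simeq H(T)^{\mathrm{gp}}$. Splitting the apex into components shows that $H(T)=\coprod_{k\geq 0}(E_n^k)_{h\Sigma_k}$ is the free $\mathbb E_\infty$-monoid on $E_n$. By composition of left adjoints, its group completion is $\Sigma^\infty_+E_n$. ∎

Now let $K\subset\mathbf W^2$ be the disjoint union of the circles
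$$\{(1,r_\lambda\phi^i):\lambda\in S^1\}\quad(i\ge0),\qquad\{(r_\lambda\phi^j,1):\lambda\in S^1\}\quad(j\ge1).$$
The key observation is that
$$K\times\mathbf W\longrightarrow\mathbf W^2,\qquad((b,c),u)\longmapsto(bu,cu),\qquad\text{is a homeomorphism.} \tag{3}$$
To see this, take a pair $(r_\mu\phi^m,r_\nu\phi^n)$. If $m\le n$, its unique preimage has $u=r_\mu\phi^m$, $b=1$ and $c=r_\lambda\phi^{n-m}$, where $\lambda=\nu\mu^{-p^{n-m}}$. If $m>n$, exchange the roles of the two entries. These formulas are continuous.

**Proposition 3.** *For every $M\in\mathrm{TCart}_p$, the action of the multispans $[1,b;c]$ with $(b,c)\in K$ gives an equivalence*
$$\Theta_M\colon\Sigma^\infty_+K\otimes UM\longrightarrow U(M\boxtimes P),\qquad((b,c),m)\longmapsto c_*(m\cdot b^*\iota).$$

*Proof.* The map is natural in $M$, and both sides preserve colimits and shifts. So it suffices to treat $M=P$. The action of multispans respects composition, so there is a commutative square
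$$\begin{array}{ccc}
\Sigma^\infty_+(K\times E_1)&\xrightarrow{\ \Sigma^\infty_+\theta\ }&\Sigma^\infty_+E_2\\
\downarrow&&\downarrow\\
\Sigma^\infty_+K\otimes UP&\xrightarrow{\ \Theta_P\ }&U(P\boxtimes P).
\end{array}$$
The vertical maps are the equivalences of Lemma 2, and $\theta$ inserts a span into the first input of $[1,b;c]$.

That input leg is the identity. So $\theta$ keeps the apex and input leg of the span, and postcomposes its output leg with $b$ and with $c$. In other words, $\theta$ is obtained by taking homotopy orbits of the $S^1$-equivariant map
$$K\times\mathbf W^2\longrightarrow\mathbf W^3,\qquad((b,c),(a,u))\longmapsto(a,bu,cu),$$
where $S^1$ acts trivially on $K$. This map is a homeomorphism by (3). ∎

## 5. Proof of Theorem 1

**Step 1: every element of $\pi_*\mathcal R_A$ has a unique expression (N).**

Apply Proposition 3 to $M=A$. Each circle of $K$ contributes two copies of $\pi_*A$ to the source, consisting of the classes $1\otimes x$ and $\delta\otimes x$. For the two kinds of circle, their images are
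$$V^i(x\cdot\iota),\quad-dV^i(x\cdot\iota)\qquad\text{and}\qquad x\cdot F^j\iota,\quad(-1)^{|x|}\,x\cdot F^jd\iota.$$
The unit map $P\to A\boxtimes P$, $n\mapsto1\cdot n$, commutes with $F$ and $d$, and $x(1\cdot n)=x\cdot n$. So, up to the displayed signs, these four classes are
$$\rho(v^ix)e,\quad\rho(dv^ix)e\qquad\text{and}\qquad\rho(xf^j)e,\quad\rho(xf^jd)e.$$
The claim follows because (2) is bijective.

**Step 2: every element of $C$ has an expression (N).**

Let $C'\subset C$ be the subgroup of such sums. It contains $1$, so it suffices to show that it is closed under left multiplication by the generators.

Let $x,y\in\pi_*A$ be homogeneous, and let $\epsilon\in\{0,1\}$. By the last relation of (R2), the terms $d^\epsilon v^iy$ with $i=0$ span the same subgroup as the terms $yf^jd^\epsilon$ with $j=0$. We use whichever form is convenient.

- *Multiplication by $x$.* The terms $yf^jd^\epsilon$ are clear. We have $xv^iy=v^iF_A^i(x)y$. This also handles $x\,dv^iy=\pm(dx-d_A(x))v^iy$.

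- *Multiplication by $d$.* The terms $v^iy$ are clear, and $d\,dv^iy=\eta\,dv^iy$ lies in $C'$ by the previous case. Also
$$d\,yf^jd^\epsilon=d_A(y)f^jd^\epsilon\pm p^jyf^jd^{\epsilon+1},\qquad f^jd^2=F_A^j(\eta)f^jd.$$

- *Multiplication by $f$.* For $j\ge0$ we have $f\,yf^jd^\epsilon=F_A(y)f^{j+1}d^\epsilon$. For $i\ge1$ we have $f\,v^iy=pv^{i-1}y$ and $f\,dv^iy=(d+(p-1)\eta)v^{i-1}y$.

- *Multiplication by $v$.* For $i\ge0$ we have $v\,d^\epsilon v^iy=p^\epsilon d^\epsilon v^{i+1}y$. For $j\ge1$ we have $v\,yf^jd^\epsilon=V_A(y)f^{j-1}d^\epsilon$.

Hence $C'=C$.

By Step 1, $\rho$ is surjective. An element of its kernel has an expression (N) by Step 2, and all its coefficients vanish by Step 1. So $\rho$ is an isomorphism. ∎

## 6. All primes at once

Now let $\mathbf W$ consist of all coverings $r_\lambda\phi_n$, where $\phi_n(z)=z^n$ and $n\ge1$. The definitions of §2 then give McCandless's ∞-category $\mathrm{TCart}$ of integral topological Cartier modules, with operators $F_n=\phi_n^*$ and $V_n=(\phi_n)_*$. Each such module has an underlying $p$-typical one for every prime $p$ [McC, §3.2]. Define $\boxtimes$, $P$ and $\mathcal R_A$ as before.

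**Theorem 4.** *For $A\in\mathrm{Alg}(\mathrm{TCart})$, the ring $\pi_*\mathcal R_A$ is obtained from $\pi_*A$ by adjoining $d$ in degree $1$ and $v_p,f_p$ in degree $0$ for all primes $p$. The relations are (R1) and (R2) for each $p$, together with*
$$v_pv_q=v_qv_p,\qquad f_pf_q=f_qf_p,\qquad f_pv_q=v_qf_p\qquad(p\ne q).$$

*Proof.* Let $C$ be the ring so presented, and define $v_n,f_n$ multiplicatively. The new relations hold as operators because $\phi_p\phi_q=\phi_q\phi_p$, and this square is a pullback for $p\ne q$. So §3 gives $\rho\colon C\to\pi_*\mathcal R_A$.

For each coprime pair $k,l\ge1$, choose integers $\alpha,\beta$ with $\alpha k-\beta l=1$. Let $K$ be the disjoint union, over these pairs, of the circles
$$\{(r_{\lambda^\alpha}\phi_l,\ r_{\lambda^\beta}\phi_k):\lambda\in S^1\}.$$
For $u=r_\mu\phi_g$, the map in (3) takes the value
$$(r_{\lambda^\alpha\mu^l}\,\phi_{lg},\ r_{\lambda^\beta\mu^k}\,\phi_{kg}).$$
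The two degrees determine $g,k,l$. The map $(\lambda,\mu)\mapsto(\lambda^\alpha\mu^l,\lambda^\beta\mu^k)$ has determinant $1$, so it is an automorphism of the torus. Thus (3) holds, and the proofs of Lemma 2 and Proposition 3 apply unchanged.

As in Step 1, $\pi_*\mathcal R_A$ is therefore the direct sum of two copies of $\pi_*A$ for each coprime pair. They are embedded by sending $x$ to the images under $\rho$ of
$$w=v_kxf_l\qquad\text{and}\qquad w'=(-1)^{|x|}\alpha\,wd-\beta\,dw.$$
It remains to show that the additive span $C'$ of all these elements $w,w'$ is $C$.

Let $B$ be the span of the elements $w$. The identity $v_{kg}xf_{gl}=v_kV_g(x)f_l$ shows that $B$ contains $v_mxf_n$ for all $m,n$. Moreover $yv_m=v_mF_m(y)$ for $y\in\pi_*A$, and $f_pv_m$ equals $pv_{m/p}$ if $p\mid m$ and $v_mf_p$ otherwise. Hence $B$ is the subring generated by $\pi_*A$ and all $v_p,f_p$.

The relations give
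$$k\,dw-(-1)^{|x|}\,l\,wd=v_kd_A(x)f_l\in B. \tag{4}$$
Since $\alpha k-\beta l=1$, both $dw$ and $wd$ are integer combinations of $w'$ and the element (4). Thus $C'=B+dB+Bd$.

This subgroup is closed under left multiplication by $y\in\pi_*A$ and by $v_p$, because $yd\in B+dB$ and $v_pd\in dB$. Since $d^2=\eta d$, only the products $f_pdw$ and $dwd$ remain to be checked.

- If $p\mid k$, then $f_pdw=(d+(p-1)\eta)v_{k/p}xf_l\in C'$.
- If $p\nmid k$, then $p\,f_pdw=df_pw\in C'$, and $k\,f_pdw\in B+Bd$ by (4). Hence $f_pdw\in C'$.
- Multiplying (4) by $d$ on the right gives $k\,dwd\in C'$. Multiplying it by $d$ on the left gives $l\,dwd\in C'$. Hence $dwd\in C'$.

So $C'$ is a left ideal containing $1$, and $\rho$ is an isomorphism. ∎
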